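\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Om}{\Omega}
\newcommand{\Me}{M_{\rm ext}}

\title{\boldmath Black hole--wormhole transitions in two dimensional string backgrounds, from extremality to the Hagedorn temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We classify the static saddles with two linear dilaton boundaries in the two dimensional string effective actions with RR (Type 0A/IIA) or NS flux, coupled to one neutral modulus. Without the modulus there is no asymptotically flat wormhole, and the electrostatic transition proposed by Betzios, Gaddam and Papadoulaki does not take place. When the modulus approaches $\pm i\kappa$ at the two boundaries, there is exactly one smooth wormhole for each $0<\kappa<\pi/2$, and none for $\kappa\geq\pi/2$. It is super-extremal, and it exchanges dominance with two black holes in a single first order transition. The critical temperature rises monotonically with $\kappa$, from zero to the Hagedorn temperature $T_H$. We use no gluing and no near extremal approximation. For NS flux we find $T_c=T_H\cos^2\sqrt{\pi^2/4-\kappa^2}$, and we lift the solution to the throat of many NS5 branes, where curvature, string coupling and thermal winding effects are parametrically small.}

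\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Whether a connected geometry can dominate a gravitational path integral with two boundaries is one of the sharpest questions about the sum over topologies. Two dimensional string backgrounds are a good place to ask it. They contain charged black holes that interpolate between a linear dilaton region and an $AdS_2$ throat, and some of them have worldsheet or matrix model descriptions.

Betzios, Gaddam and Papadoulaki~\cite{BGP} raised this question for the Type 0A/IIA effective action with RR flux. They compared the $AdS_2$ cylinder with two $AdS_2$ disks, and proposed a first order transition at which an electrostatic energy $Q\Phi$ changes sign. They extended the proposal to asymptotically flat space by gluing black hole exteriors onto the cylinder. They also noted two limitations. The analysis applies only near extremality, and the throat is of string size, so that $\alpha'$ corrections and winding modes are not under control.

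Our aim is to establish a transition that holds at any distance from extremality, and to realise it in a background where string corrections are small. The mechanism of~\cite{BGP} cannot serve as the starting point. We show that smoothness of the disk fixes $Q\Phi=TS_0>0$, where $S_0$ is the extremal entropy, so the two disks always dominate. Moreover, the glued geometry does not solve the equations of motion, and the theory has no asymptotically flat wormhole at all.

One extra ingredient is enough. We include a neutral modulus $\sigma$ and give it the values $\pm i\kappa$ at the two boundaries, as is appropriate for the product $Z(\beta,i\kappa)Z(\beta,-i\kappa)$. We treat both RR flux and NS flux. The latter gives the action that underlies the charged coset black hole discussed in~\cite{BGP}. For either type of flux, and any non-zero charge, we prove the following about static saddles with a real metric and dilaton.
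\begin{enumerate}
\item[(i)] For each $0<\kappa<\pi/2$ and each temperature there is exactly one wormhole with two linear dilaton ends. There is none for $\kappa=0$ or $\kappa\geq\pi/2$.
\item[(ii)] Its mass $M(\kappa)$ at either end is strictly decreasing and concave. It starts at the extremal mass and falls to $-\infty$ for RR flux and to $0$ for NS flux.
\item[(iii)] There is a unique temperature $T_c(\kappa)$ such that the wormhole dominates for $T<T_c$ and two black holes dominate for $T_c<T<T_H$. Here $T_H$ is the Hagedorn temperature, above which there are no black holes. The transition is of first order, and $T_c$ increases from $0$ to $T_H$ as $\kappa$ increases from $0$ to $\pi/2$.
\end{enumerate}
For RR flux we have no closed form solution, and the proof rests on a reduction to two first order equations that obey a comparison principle. For NS flux everything is elementary, and
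\be\label{intro}
T_c=T_H\cos^2\sqrt{\frac{\pi^2}{4}-\kappa^2}\,.
\ee
This wormhole lifts to type II supergravity in the throat of $k$ NS5 branes, with $\sigma$ a modulus of $T^4$. Its curvature is uniformly of order $1/k\alpha'$, and the thermal winding mode is heavy throughout the wormhole phase.

The idea of supporting a wormhole by an imaginary scalar goes back to~\cite{GS,AOP}. The closest precedent for our transition is the work of Garc\'ia-Garc\'ia and Godet~\cite{GG}, from which we take the boundary conditions. They found a transition with $T_c\propto\kappa^4$ in JT gravity, a Euclidean relative of the Maldacena--Qi transition~\cite{MQ}, and gauge fields were added in~\cite{RR}. These analyses are confined to nearly $AdS_2$ geometries, and correspond to the corner $\kappa\to0$ of our phase diagram. Charged wormholes with ghost scalars are known in four~\cite{Bronnikov,GGS} and two~\cite{2dwh} dimensions. Our NS solution is an analogue of the former, and its integrability is that of the $O(d,d)$ symmetric backgrounds of~\cite{MV}. Maldacena, Maloney and McPeak~\cite{MMM} used wormholes, including some related to charged black holes, to propose a bound on imaginary displacements of moduli. Worldsheet descriptions of the constant dilaton cylinder are discussed in~\cite{BGP,Zigdon}. To our knowledge, the statements (i)--(iii) and the transition \eqref{intro} in a string background are new.

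We should be clear about the scope. The $\hat c=1$ Type 0A string has no modulus $\sigma$, so for RR flux our transition occurs in a one-field extension of the action of~\cite{BGP}. The controlled string embedding is for NS flux. As in~\cite{BGP}, dominance refers to the classical actions of static saddles. We do not analyse fluctuations or the choice of integration contour.

Section~\ref{sec:actions} introduces the actions. Section~\ref{sec:sols} classifies their static solutions and proves (i). Section~\ref{sec:thermo} treats the thermodynamics and proves (ii) and (iii), with two limits deferred to appendix~\ref{app}. Section~\ref{sec:NS5} gives the ten dimensional embedding, and section~\ref{sec:summary} lists open problems.

\section{Target space actions}\label{sec:actions}

\subsection{Low energy effective actions}

We work in Euclidean signature at fixed electric charge. With the gauge field integrated out, the bulk action in string frame is
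\be\label{stringaction}
I_{\rm bulk}=\int d^2x\sqrt{G}\left[e^{-2\phi}\left(-R-4(\nabla\phi)^2-c+(\nabla\sigma)^2\right)+W\right].
\ee
Here $c>0$ is the central charge deficit, which is $8/\alpha'$ in Type 0A. The modulus $\sigma$ has the tree level coupling of an exactly marginal parameter of an internal CFT. The flux energy $W$ depends on the type of gauge field.
\begin{itemize}
\item An RR field has the Lagrangian $\pi\alpha'F_{\mu\nu}F^{\mu\nu}$. Its electric field $q$ is constant, and $W=2\pi\alpha'q^2$. For constant $\sigma$ this is the Type 0A/IIA action with vanishing tachyon~\cite{BGV,BGP}.
\item An NS field has the Lagrangian $\frac12e^{-2\phi}F_{\mu\nu}F^{\mu\nu}$~\cite{MNY}. Its electric field $E$ has $e^{-2\phi}E$ constant, and $W=e^{-2\phi}E^2$.
\end{itemize}
We write both cases as
\be
\Om\equiv e^{-2\phi},\qquad W=c\,\Om_*^n\,\Om^{1-n},\qquad n=1\ \text{(RR)},\quad n=2\ \text{(NS)}.
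\ee
The constant $\Om_*>0$ measures the charge. For $n=1$ we have $c\,\Om_*=2\pi\alpha'q^2$, and for $n=2$ we have $E=\sqrt c\,\Om_*/\Om$.

The dilaton kinetic term is removed by passing to the metric $g=\Om G$. Including the Gibbons--Hawking term and the counterterm of~\cite{DM,GM}, the action becomes
\be\label{action}
I=-\int d^2x\sqrt g\left[\Om R+V(\Om)-\Om(\nabla\sigma)^2\right]-2\oint\sqrt h\left(\Om K-\sqrt{U(\Om)}\right),
\ee
where $h$ is the boundary metric and
\be
V=\frac{dU}{d\Om}=c\left(1-\frac{\Om_*^n}{\Om^n}\right),\qquad
U=\begin{cases}c\left(\Om-\Om_*\log(\Om/\Om_*)\right)&n=1,\\[2pt] c\left(\Om+\Om_*^2/\Om\right)&n=2.\end{cases}
\ee
An additive constant in $U$ would shift all free energies equally.

\subsection{Equations of motion and boundary conditions}

Writing $V_\Om=dV/d\Om$, the equations of motion are
\begin{gather}
\nabla_a\nabla_b\Om=\tfrac12Vg_{ab}-\Om\left(\nabla_a\sigma\nabla_b\sigma-\tfrac12g_{ab}(\nabla\sigma)^2\right),\label{hess}\\
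R=-V_\Om+(\nabla\sigma)^2,\qquad \nabla^a(\Om\nabla_a\sigma)=0.
\end{gather}
We look for smooth orientable solutions with real $g$ and $\Om$, and with two asymptotically flat ends. At each end $\Om\to\infty$, and the string frame length of the thermal circle tends to the same $\beta=1/T$. The modulus tends to $-i\kappa$ on the left and $+i\kappa$ on the right, with $\kappa\geq0$. The two ends carry opposite charges, so that flux can thread a connected geometry.

\section{Solutions}\label{sec:sols}

A static solution takes the form
\be
g=ds^2+N(s)^2d\tau^2,\qquad G=dr^2+f^2d\tau^2,\qquad f^2=\frac{N^2}{\Om},\qquad \sigma=i\theta(s),
\ee
with $\tau\sim\tau+\beta$ and $f\to1$ at each end. A dot will denote $d/ds$. The scalar equation integrates to
\be
N\Om\,\dot\theta=p,\qquad \varrho\equiv\Om\dot\theta^2=\frac{p^2}{\Om N^2},
\ee
and reality of the metric requires $p^2$ to be real. The remaining equations are
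\be\label{static}
2\ddot\Om=V+\varrho,\qquad \frac{2\ddot N}{N}=V_\Om+\frac{\varrho}{\Om},\qquad \frac{2\dot\Om\dot N}{N}=V-\varrho.
\ee
The last one is a constraint: the first two imply that $2\dot\Om\dot N-N(V-\varrho)$ is constant. We will often use the two consequences
\be\label{mono}
\frac{d}{ds}\frac{\dot\Om}{N}=\frac{\varrho}{N},\qquad \frac{dm}{d\Om}=-\varrho,\qquad\text{where}\quad m\equiv U(\Om)-\dot\Om^2.
\ee
The mass measured at an end is $M=\lim m/\sqrt c$.

\subsection{Charged black holes}

At the tip of a disk $N$ vanishes, so regularity forces $p=0$. The modulus and $m$ are then constant, and we recover the known black holes~\cite{BGV,MNY},
\be\label{BH}
g=\frac{U(\Om)-U(\Om_h)}{c}\,d\tau^2+\frac{d\Om^2}{U(\Om)-U(\Om_h)},\qquad \Om\geq\Om_h>\Om_*.
\ee
Their temperature, mass and entropy are
\be\label{BHdata}
T=T_H\left(1-\frac{\Om_*^n}{\Om_h^n}\right),\qquad T_H\equiv\frac{\sqrt c}{4\pi},\qquad M_{BH}=\frac{U(\Om_h)}{\sqrt c},\qquad S=4\pi\Om_h.
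\ee
There is exactly one black hole for each $0<T<T_H$. The extremal limit $\Om_h\to\Om_*$ has
\be
\Me=n\sqrt c\,\Om_*,\qquad S_0=4\pi\Om_*.
\ee

\subsection{Absence of wormholes without an imaginary source}\label{sec:nogo}

Suppose that $\sigma$ is constant, as in~\cite{BGP}. Then a complete connected solution with $\Om\to\infty$ at infinity has only one end. This follows from the Birkhoff theorem of dilaton gravity~\cite{GKV}. We recall a short argument, in the manner of~\cite{Tashiro}, which assumes no symmetry.

By \eqref{hess}, the dilaton obeys $d^2\Om/d\ell^2=V(\Om)/2$ along every geodesic of $g$ with arc length $\ell$. Let $o$ be a point where $\Om$ attains its minimum, so that $V\geq0$ there. If $V=0$ at $o$, then $\Om$ is constant along every geodesic from $o$, and hence everywhere, which is excluded. If $V>0$ at $o$, then $\Om$ is the same increasing function of $\ell$ along all these geodesics. Each region $\{\Om>\text{const}\}$ is then the image, under the exponential map, of the exterior of a disk. It is therefore connected, and there is one end.

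In particular, the $AdS_2$ cylinder cannot be glued to black hole exteriors without a source. A source-free junction requires both $\Om$ and its normal derivative to be continuous. The cylinder has $\Om=\Om_*$ and $\dot\Om=0$, whereas \eqref{BH} has $\Om>\Om_*$ and $\dot\Om>0$ everywhere outside the tip.

Real scalars do not help in the static case. A real $\sigma$ has $\varrho\leq0$. A real tachyon $\mathcal T$ adds $-\Om\dot{\mathcal T}^2/N$ to the right side of the first equation in \eqref{mono}, whatever its potential and its couplings to the fluxes. In both cases $\dot\Om/N$ cannot increase from negative to positive values, as it must in a wormhole. We therefore need $p$ real and non-zero, and we take $p>0$.

\subsection{A first order system and a comparison principle}\label{sec:comp}

For $p>0$ the ratio $\dot\Om/N$ is strictly increasing. A wormhole thus has a single neck where $\dot\Om=0$. We place it at $s=0$ and label quantities there by a subscript $0$. The constraint gives $V(\Om_0)=\varrho_0>0$, so $\Om_0>\Om_*$ and $V>0$ everywhere. Define
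\be
x=\log\frac{\Om}{\Om_*},\qquad P=\frac{dx}{d\theta}=\frac{N\dot\Om}{p},\qquad Y=\frac{d\log N^2}{d\theta}=\frac{2\Om\dot N}{p}.
\ee
Equations \eqref{static} then give
\be\label{PY}
1+PY=\frac V\varrho>0,\qquad \frac{dP}{d\theta}=\frac V\varrho,\qquad \frac{dY}{d\theta}=\frac{V+\Om V_\Om}{\varrho}.
\ee
Hence $P$ is a good coordinate on the right half of the wormhole. It runs from $0$ to $\infty$, since $P=f^2\,\Om\,(\dot\Om/N)/p$. The problem reduces to the system
\be\label{system}
\frac{dx}{dP}=\frac{P}{1+PY},\qquad \frac{dY}{dP}=\Gamma(x)\equiv1+\frac{n}{e^{nx}-1},
\ee
which is regular at the neck. The other fields follow by quadrature:
\be\label{quad}
\frac{d\theta}{dP}=\frac1{1+PY},\qquad \frac{d\log N^2}{dP}=\frac{Y}{1+PY},\qquad \frac{d\log f^2}{dP}=\frac{Y-P}{1+PY}.
\ee
The first of these expressions is strictly decreasing in $Y$ for $P>0$, and the other two are strictly increasing. For both values of $n$, the function $\Gamma$ is strictly decreasing and obeys
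\be\label{Gbounds}
\max\left(1,\frac1x\right)<\Gamma(x)<1+\frac1x.
\ee

The system \eqref{system} satisfies a comparison principle of Kamke type~\cite{Kamke}. Let $(x_1,Y_1)$ and $(x_2,Y_2)$ be solutions with $1+PY_j>0$, for smooth functions $\Gamma_1\geq\Gamma_2$ with $\Gamma_2$ decreasing. Then
\be\label{comparison}
x_1\leq x_2,\quad Y_1\geq Y_2\quad\text{at }P=0\qquad\Longrightarrow\qquad x_1\leq x_2,\quad Y_1\geq Y_2\quad\text{for all }P\geq0.
\ee
To prove this, set $\Delta x=x_2-x_1$ and $\Delta Y=Y_1-Y_2$. They obey
\be
\frac{d\Delta x}{dP}=\frac{P^2\,\Delta Y}{(1+PY_1)(1+PY_2)},\qquad
\frac{d\Delta Y}{dP}=b\,\Delta x+\left[\Gamma_1(x_1)-\Gamma_2(x_1)\right],
\ee
where $b\geq0$ is the average of $-\Gamma_2'$ between $x_1$ and $x_2$. This is a linear system whose coefficients, source and initial data are non-negative. Every term of its Picard series is therefore non-negative, which gives \eqref{comparison}. If $\Gamma_1=\Gamma_2=\Gamma$ then $b>0$, and both inequalities are strict for $P>0$ as soon as one of them is strict at $P=0$.

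A useful comparison solution is the one for $\Gamma=1/x$ and $Y(0)=0$, which is the JT wormhole of~\cite{GG}. With $0\leq\chi<\pi/2$ and $\theta_0=0$, it reads
\be\label{JT}
\begin{gathered}
x=x_0(1+\chi\tan\chi),\qquad \theta=\sqrt{2x_0}\,\chi,\qquad N=N_0\sec\chi,\\
P=\sqrt{x_0/2}\,(\tan\chi+\chi\sec^2\chi),\qquad Y=\sqrt{2/x_0}\,\tan\chi.
\end{gathered}
\ee

\subsection{Asymptotically flat wormholes}

We first show that every wormhole is reflection symmetric. Its left half, after reflection, solves \eqref{system} with the same $x_0$ and the opposite value of $Y(0)$. If $Y(0)\neq0$, then by \eqref{comparison} one half has the larger $Y$ for all $P$. The last equation in \eqref{quad} then gives different limits for $f$ at the two ends, contrary to the boundary conditions. Hence $Y(0)=0$, and the wormhole is determined by $x_0$.

Conversely, every $x_0>0$ gives a wormhole. Integrate the first two equations in \eqref{static} from
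\be
\Om=\Om_0,\qquad N=1,\qquad \dot\Om=\dot N=\theta=0,\qquad p^2=\Om_0V(\Om_0),
\ee
which satisfies the constraint. Both $\Om$ and $N$ increase for $s>0$, so $V$, $V_\Om$ and $\varrho$ stay bounded and the solution exists for all $s$. Since $2\ddot\Om\geq V(\Om_0)$, we have $\Om\to\infty$.

The asymptotics follow from $\varrho=O(\Om^{-1})$. First, $d\dot\Om^2/d\Om=V+\varrho$ gives $\dot\Om^2=c\,\Om+O(\log\Om)$. Next, $d\log(\dot\Om/N)/d\Om=\varrho/\dot\Om^2=O(\Om^{-2})$, so $\dot\Om/N$ has a finite positive limit. We rescale $N$ and $p$ by a common constant to make this limit $\sqrt c$. Then $f\to1$ and $d\phi/dr\to-\sqrt c/2$, so the end is a flat linear dilaton cylinder. Finally, $\varrho$ and $d\theta/d\Om$ are $O(\Om^{-2})$, so $m$ and $\theta$ have finite limits. The period $\beta$ is unconstrained.

It remains to impose the boundary value of the modulus,
\be\label{kappa}
\kappa=\int_0^\infty\frac{dP}{1+PY}.
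\ee
By \eqref{comparison}, raising $x_0$ strictly lowers $Y(P)$, so $\kappa$ is strictly increasing in $x_0$. From \eqref{system} we have $P<Y<\Gamma(x_0)P$ for $P>0$, so $\kappa$ is continuous by dominated convergence. These inequalities, together with a comparison with \eqref{JT}, give
\be\label{kbounds}
\frac{\pi}{2\sqrt{\Gamma(x_0)}}<\kappa<\frac\pi2,\qquad \kappa\leq\pi\sqrt{\frac{x_0}{2}}.
\ee
Thus $\kappa\to0$ as $x_0\to0$, and $\kappa\to\pi/2$ as $x_0\to\infty$. The map $x_0\mapsto\kappa$ is a bijection from $(0,\infty)$ to $(0,\pi/2)$, which proves (i).

The limiting value $\pi/2$ does not depend on the charge or on the type of flux. In our normalisation the flat space imaginary distance bound of~\cite{MMM} is $\frac\pi2\sqrt{(D-1)/(D-2)}$, and $\pi/2$ is its large $D$ limit.

\subsection{The closed form solution for NS flux}

For $n=2$ we have $\Gamma=\coth x$. Set $\nu=e^{-x_0}$, $\mu=\sqrt{1-\nu^2}$ and $\gamma=\pi\nu/2$. In terms of a coordinate $-\pi/2<u<\pi/2$, the wormhole is
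\be\label{exact}
G=\frac{du^2}{c\cos^2u}+\frac{\cos^2\gamma}{\cos^2\nu u}\,d\tau^2,\qquad e^{-2\phi}=\frac{\Om_*\cos\nu u}{\nu\cos u},\qquad \sigma=i\mu u.
\ee
To check this, note that
\be
\mu P=\tan u-\nu\tan\nu u,\qquad \mu Y=\tan u+\nu\tan\nu u.
\ee
It follows that $dP/d\theta=1+PY=(\sec^2u-\nu^2\sec^2\nu u)/\mu^2$ and $dY/dP=\coth x$, as required. The relation $(d\theta/dr)^2=\varrho=V/(1+PY)$ gives $du/dr=\sqrt c\cos u$.

The boundary value of the modulus is $\kappa=\pi\mu/2$. The mass follows from $\dot\Om^2=c\,\Om(\sin u-\nu\cos u\tan\nu u)^2$ in the limit $u\to\pi/2$. We obtain
\be\label{exactmass}
\gamma=\sqrt{\frac{\pi^2}{4}-\kappa^2},\qquad M=\Me\sin\gamma,\qquad p=\sqrt c\,\Om_*\frac{\kappa\cos\gamma}{\gamma}.
\ee

\section{On-shell action and thermodynamics}\label{sec:thermo}

On a static solution, the first equation in \eqref{static} turns the bulk part of \eqref{action} into a total derivative,
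\be
\beta\int ds\left[2\Om\ddot N-N(V+\varrho)\right]=2\beta\left[\Om\dot N-N\dot\Om\right].
\ee
At an outer boundary the Gibbons--Hawking term cancels the first term in the bracket. At a smooth tip we have $\beta\dot N=2\pi$, which leaves $-4\pi\Om_h$. Therefore
\be\label{onshell}
I=\sum_{\rm ends}2\beta N\left(\sqrt U-|\dot\Om|\right)-\sum_{\rm tips}4\pi\Om_h.
\ee
At an asymptotically flat end, $2N(\sqrt U-|\dot\Om|)=2Nm/(\sqrt U+|\dot\Om|)$ tends to $M$. The free energy $F=I/\beta$ of one black hole is thus $M_{BH}-TS$, and \eqref{BHdata} gives
\be\label{FBH}
F_{BH}(T)=\begin{cases}\Me\left[1+\log(1-T/T_H)\right]&n=1,\\[2pt] \Me\sqrt{1-T/T_H}&n=2.\end{cases}
\ee
The wormhole has no tip, and its free energy is independent of the temperature:
\be\label{FWH}
F_{WH}=2M(\kappa).
\ee

\subsection{The constant dilaton saddles}

Formula \eqref{onshell} also applies at finite cutoff to the $AdS_2$ solutions with $\Om=\Om_*$ and constant $\sigma$. For equal boundary lengths, the end contributions of two disks and of the cylinder agree. Hence
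\be\label{ads}
2I_{\rm disk}-I_{\rm cylinder}=-8\pi\Om_*=-2S_0.
\ee

This agrees with the difference $-2\beta Q\Phi$ computed in section~4.1 of~\cite{BGP}, once the disk is required to be smooth. There $Q=2\pi\alpha'q$ and $\Phi=-q\rho_h$. The disk has $G_{\tau\tau}=\frac c2(\rho^2-\rho_h^2)$, with its boundary at $\rho\to-\infty$. Its tip is therefore the negative root, $\rho_h<0$, and smoothness requires $\beta=4\pi/(c|\rho_h|)$. Using $2\pi\alpha'q^2=c\,\Om_*$ we find
\be
\beta Q\Phi=4\pi\Om_*=S_0>0.
\ee
So $Q\Phi$ is not a free parameter and cannot change sign. The two disks have the lower action at every positive temperature.

\subsection{The mass of the wormhole}

The mass function decreases outwards from its value at the neck:
\be\label{massint}
\sqrt c\,M=U(\Om_0)-\int_{\Om_0}^\infty\varrho\,d\Om.
\ee
The first term exceeds $\sqrt c\,\Me$, so it is not obvious that the wormhole can ever compete with two black holes. We settle this by deriving a first law.

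Let $\delta$ denote the derivative with respect to $x_0$ at fixed $s$, and consider
\be
J=\dot N\,\delta\Om-N\,\delta\dot\Om+p\,\delta\theta.
\ee
From \eqref{static} we have $2\ddot N=N(V_\Om+\dot\theta^2)$ and $2\delta\ddot\Om=(V_\Om+\dot\theta^2)\delta\Om+2\Om\dot\theta\,\delta\dot\theta$. Together with $p=N\Om\dot\theta$, these give $\dot J=0$. Every term of $J$ vanishes at the neck, so $J=0$. In terms of the derivative at fixed $\Om$, namely $\bar\delta=\delta-(\delta\Om/\dot\Om)\,\partial_s$, the constraint turns this into
\be\label{local}
\frac{N}{\dot\Om}\,\bar\delta m+2p\,\bar\delta\theta=2J=0.
\ee

We may take the limit $\Om\to\infty$ in this relation. Indeed, with $\zeta=1/\Om$, $w=p\dot\Om/N$ and $D=\zeta(U-m)$, the equations of motion read
\be
\frac{dm}{d\zeta}=\frac{w^2}{D},\qquad \frac{d\theta}{d\zeta}=-\frac wD,\qquad \frac{dw}{d\zeta}=-\frac{\zeta w^3}{D^2}.
\ee
The right sides are smooth in the unknowns and continuous in $\zeta$ up to $\zeta=0$, where $D=c$. Hence the solution is continuously differentiable in $x_0$ up to and including $\zeta=0$. Equation \eqref{local} then gives
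\be\label{firstlaw}
\frac{dM}{d\kappa}=-2p<0.
\ee
One may check that \eqref{exactmass} obeys this law.

The mass is also concave. At the neck, $p=\Om_0f_0\sqrt{V(\Om_0)}$, where
\be
\log f_0^2=-\int_0^\infty\frac{Y-P}{1+PY}\,dP.
\ee
Raising $x_0$ lowers $Y$ and so raises $f_0$. It also raises $\Om_0$ and $V(\Om_0)$. Thus $p$ is strictly increasing in $\kappa$.

The limiting values follow from \eqref{exactmass} for $n=2$, and are derived in appendix~\ref{app} for $n=1$:
\begin{align}
M&=\Me\left[1-\frac{\kappa^4}{2\pi^2}+o(\kappa^4)\right]&&\text{as }\kappa\to0,\quad n=1,2,\label{small}\\
M&=\Me\left[1+\log(2\pi-4\kappa)+o(1)\right]&&\text{as }\kappa\to\pi/2,\quad n=1.\label{large}
\end{align}
This completes the proof of (ii). In particular $M<\Me$ for every wormhole. For RR flux, every super-extremal mass is realised by exactly one of them, and for NS flux the same holds for every positive super-extremal mass. This makes precise the expectation, voiced in~\cite{BGP}, that wormholes take the place of super-extremal naked singularities.

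\subsection{The phase transition}

For $0<\kappa<\pi/2$ and $0<T<T_H$ we have found exactly two static saddles: a pair of black holes, each with a constant modulus, and the wormhole.\footnote{One may also admit the extremal solution with an arbitrary period, although it has an extra end down its throat. Its free energy $\Me$ exceeds both $F_{BH}(T)$ and $M(\kappa)$, so it never dominates.} Their free energies differ by
\be
2F_{BH}(T)-F_{WH}=2\left[F_{BH}(T)-M(\kappa)\right].
\ee
By \eqref{FBH}, $F_{BH}$ decreases strictly from $\Me$ to $-\infty$ for $n=1$, and from $\Me$ to $0$ for $n=2$. By (ii), $M(\kappa)$ decreases strictly through precisely the same range. The difference therefore changes sign exactly once, at
\be\label{Tc}
\frac{T_c}{T_H}=\begin{cases}1-\exp\left(\dfrac{M(\kappa)}{\Me}-1\right)&n=1,\\[10pt] \cos^2\sqrt{\dfrac{\pi^2}{4}-\kappa^2}&n=2.\end{cases}
\ee
The wormhole dominates below $T_c$, and $\kappa\mapsto T_c$ is an increasing bijection from $(0,\pi/2)$ to $(0,T_H)$. The transition is of first order, because the entropy jumps from zero to
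\be
2S(T_c)=2S_0\left(1-\frac{T_c}{T_H}\right)^{-1/n}.
\ee
This proves (iii). The response $-\partial F/\partial\kappa$ is an order parameter. It equals $4p$ in the wormhole phase and vanishes in the black hole phase.

The system \eqref{system} does not contain $\Om_*$, so $T_c$ is independent of the charge. For RR flux, \eqref{small} and \eqref{large} give the two ends of the critical line:
\be
\frac{T_c}{T_H}\simeq\frac{\kappa^4}{2\pi^2}\quad(\kappa\to0),\qquad 1-\frac{T_c}{T_H}\simeq4\left(\frac\pi2-\kappa\right)\quad(\kappa\to\pi/2).
\ee
The first limit has the quartic scaling of~\cite{GG}. In the second, the competing black holes are arbitrarily far from extremality and there is no $AdS_2$ region.

\section{Embedding in the NS5 throat}\label{sec:NS5}

For $c=8/\alpha'$ the curvature is of string scale. For NS flux, however, $c$ can be made small. Consider $k$ NS5 branes of type II string theory wrapped on $S^1_y\times T^4$. Their throat contains an $S^3$ of radius $\sqrt{k\alpha'}$ with $H$ flux~\cite{CHS}. The sphere solves its own field equations, and contributes to \eqref{stringaction} only through
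\be
c=\frac{4}{k\alpha'},\qquad T_H=\frac{1}{2\pi\sqrt{k\alpha'}}.
\ee

Reduction on $S^1_y\times T^4$~\cite{MS} produces the rest of the action. The momentum and winding gauge fields of the circle have the Lagrangian $\frac14\Om(e^{2\psi}F_1^2+e^{-2\psi}F_2^2)$, where $G_{yy}=e^{2\psi}$. Setting $F_1=F_2$ and $\psi=0$ is consistent, and gives the theory with $n=2$. Its black hole is the charged coset black hole of~\cite{GK}.

The moduli of $T^4$ are neutral and enter only through a sigma model. Any geodesic of that sigma model is therefore a consistent truncation. Take $T^4=T^2\times T^2$, with a common area $t_2$ and a common $B$ field $t_1$ on the two factors. The kinetic term is $\Om[(\nabla t_1)^2+(\nabla t_2)^2]/t_2^2$. Along the geodesic $t_1=a\tanh\sigma$, $t_2=a/\cosh\sigma$ it reduces to $\Om(\nabla\sigma)^2$.

The wormhole \eqref{exact} therefore lifts to the following solution of ten dimensional supergravity, with $\theta=\mu u$, $f=\cos\gamma/\cos\nu u$ and $z_j\sim z_j+1$:
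\be\label{10d}
\begin{aligned}
ds^2_{10}&=\frac{k\alpha'\,du^2}{4\cos^2u}+f^2d\tau^2+(dy+iA\,d\tau)^2+k\alpha'\,ds^2_{S^3}+\frac{a}{\cos\theta}\sum_{j=1}^4dz_j^2,\\
B&=iA\,d\tau\wedge dy+ia\tan\theta\,(dz_1\wedge dz_2+dz_3\wedge dz_4)+B_{S^3},\\
e^{-2\phi_{10}}&\propto\frac{\cos\nu u}{\nu\cos u}\cos^2\theta,\qquad A=\cos\gamma\,\tan\nu u.
\end{aligned}
\ee
The potential $A$ satisfies $f^{-1}dA/dr=\sqrt c\,\Om_*/\Om=E$. Its factor of $i$ is the usual one for an electric field in Euclidean signature. The two ends have the same real torus metric, with area $\mathcal A=a/\cos\kappa$, and opposite imaginary $B$ fields $\pm i\mathcal A\sin\kappa$.

We now estimate the corrections to this solution. These are parametric estimates, and not a construction of an exact worldsheet CFT.

\paragraph{Curvature and coupling.} Consider the sines and cosines of $u$, $\nu u$ and $\mu u$, together with the ratios $\cos u/\cos\nu u$ and $\cos u/\cos\mu u$. All of them are bounded by one in magnitude. In the natural frame, the radial components of the connection, of $H$ and of $\nabla\phi_{10}$ are $\sqrt c$ times polynomials in these functions. The derivative $d/dr=\sqrt c\cos u\,\partial_u$ preserves this class of polynomials. Hence a local invariant with $2j$ derivatives is $O((k\alpha')^{-j})$, uniformly in $u$ and $\kappa$, and $\alpha'$ corrections are suppressed at large $k$. Since $\Om>\Om_*$, the string coupling is uniformly small at large charge, for fixed $k$, $\kappa$ and compactification volume.

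\paragraph{Thermal winding mode.} A string wound once around $\tau$ has the local mass
\be
m_w^2=\left(\frac{\beta}{2\pi\alpha'}\right)^2\left(G-BG^{-1}B\right)_{\tau\tau}-\frac{2}{\alpha'}=\left(\frac{\beta\cos^2\gamma}{2\pi\alpha'f}\right)^2-\frac2{\alpha'}.
\ee
Here $G$ and $B$ are those of \eqref{10d}, and we used $f^2-A^2=\cos^2\gamma$. We have $f\leq1$, and \eqref{Tc} gives $\beta\cos^2\gamma\geq1/T_H$ whenever $T\leq T_c$. Therefore
\be
m_w^2\geq\frac{k-2}{\alpha'}
\ee
everywhere on the wormhole, throughout the phase in which it dominates. This addresses the concern about winding modes raised in~\cite{BGP}.

\paragraph{Worldsheet instantons.} An imaginary $B$ field lowers the action of worldsheet instantons, an effect shown in~\cite{MMM} to invalidate one of the wormholes of~\cite{AOP}. In \eqref{10d} the $B$ field on $T^4$ is $i\sin\theta$ times the K\"ahler form. By Wirtinger's inequality, an instanton wrapping a non-trivial two-cycle of $T^4$ has an action whose real part is at least
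\be
\frac{a\,(1-|\sin\theta|)}{2\pi\alpha'\cos\theta}\geq\frac{\mathcal A\,(1-\sin\kappa)}{2\pi\alpha'}.
\ee
For any fixed $\kappa<\pi/2$ this is large on a large torus. The instantons become unsuppressed exactly at the value of $\kappa$ where the wormholes cease to exist.

\section{Summary and future directions}\label{sec:summary}

We have determined the complete phase diagram of static saddles for two dimensional string effective actions with flux and one modulus. Flux alone supports no asymptotically flat wormhole, and it drives no transition between the $AdS_2$ saddles. With opposite imaginary values of the modulus at the two ends, there is a unique wormhole for $0<\kappa<\pi/2$. It dominates below a line of first order transitions that joins $(\kappa,T)=(0,0)$ to $(\pi/2,T_H)$. For NS flux this line is given by \eqref{intro}, and it is realised in a weakly curved and weakly coupled background of type II string theory.

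Several questions remain. The first concerns fluctuations and saddles that depend on $\tau$ or on the internal directions. The Lorentzian continuation of our wormhole has an imaginary scalar, and its four dimensional analogues are known to have instabilities~\cite{GGS}. A related issue is the integration contour. Lorentzian path integral analyses find that wormholes with imaginary scalars contribute in JT gravity~\cite{HKMW1}, but that some higher dimensional ones do not~\cite{HKMW2}. Our family starts in the JT regime and leaves it continuously, so it could be used to locate a change in behaviour.

In the $\hat c=1$ Type 0A string the only available scalar is the tachyon. Section~\ref{sec:nogo} excludes static wormholes for a real tachyon, but not for an imaginary one. That case corresponds to an imaginary chemical potential in the matrix model, and would allow a non-perturbative test. Finally, it would be interesting to find a worldsheet CFT for \eqref{10d}, and with it the $1/k$ corrections to the critical line.

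\appendix

\section{The two ends of the critical line}\label{app}

We derive \eqref{small} and \eqref{large}. Using $\Om\varrho=p^2/N^2$ and \eqref{PY}, the integral in \eqref{massint} has the two forms
\be\label{twoforms}
\mathcal J\equiv\int_{\Om_0}^\infty\varrho\,d\Om=\Om_0V(\Om_0)\int_{x_0}^\infty\frac{N_0^2}{N^2}\,dx=\int_0^\infty\frac{\Om V\,P\,dP}{(1+PY)^2}.
\ee

\subsection{The near extremal end}

Rescale $x=x_0z$, $P=\sqrt{x_0}\,\hat P$ and $Y=\hat Y/\sqrt{x_0}$. The system \eqref{system} becomes
\be
\frac{dz}{d\hat P}=\frac{\hat P}{1+\hat P\hat Y},\qquad \frac{d\hat Y}{d\hat P}=x_0\Gamma(x_0z),\qquad z(0)=1,\quad \hat Y(0)=0.
\ee
By \eqref{Gbounds}, $x_0\Gamma(x_0z)$ tends uniformly to $1/z$ as $x_0\to0$. The solution therefore converges on compact intervals to the rescaled JT solution \eqref{JT}, which does not depend on $x_0$.

The JT solution also controls the tails. By \eqref{comparison} we have $Y\geq Y_{JT}$ and $x\leq x_{JT}$ at equal $P$. By \eqref{quad} we then have $N/N_0\geq(N/N_0)_{JT}$ at equal $P$. Since $N$ and $x$ increase with $P$, the same inequality holds at equal $x$. The integrand of \eqref{kappa}, and the $x$ integrand in \eqref{twoforms}, are thus dominated by their JT counterparts. It follows that
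\be
\frac{\kappa}{\sqrt{x_0}}\to\frac{\pi}{\sqrt2},\qquad \frac1{x_0}\int_{x_0}^\infty\frac{N_0^2}{N^2}\,dx\to\int_0^{\pi/2}(\sin\chi\cos\chi+\chi)\,d\chi=\frac12+\frac{\pi^2}{8}.
\ee
To leading order, $U(\Om_0)-U(\Om_*)=\frac12nc\,\Om_*x_0^2$ and $\Om_0V(\Om_0)=nc\,\Om_*x_0$. Equation \eqref{massint} then gives $M/\Me=1-\pi^2x_0^2/8+o(x_0^2)$, which is \eqref{small}.

\subsection{The Hagedorn end for RR flux}

Let $n=1$, $\lambda=e^{-x_0}$ and $\xi=x-x_0$, so that $\Gamma=1/(1-\lambda e^{-\xi})$. The solution depends smoothly on $\lambda$ near $\lambda=0$. At fixed $P$,
\be\label{expansion}
\begin{aligned}
Y&=P+\lambda\,{\rm arcsinh}\,P+O(\lambda^2),\\
\xi&=\tfrac12\log(1+P^2)-\lambda\int_0^P\frac{v^2\,{\rm arcsinh}\,v}{(1+v^2)^2}\,dv+O(\lambda^2).
\end{aligned}
\ee
We insert this into \eqref{kappa} and into
\be
\mathcal J=c\,\Om_0\int_0^\infty\frac{(e^\xi-\lambda)\,P\,dP}{(1+PY)^2}.
\ee

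The expansion may be performed under the integrals. Indeed, $P\leq Y\leq P/(1-\lambda)$ implies
\be
1\leq\frac{1+PY}{1+P^2}\leq\frac1{1-\lambda},\qquad \frac{1-\lambda}{2}\log(1+P^2)\leq\xi\leq\frac12\log(1+P^2).
\ee
The difference quotients in $\lambda$ of the two integrands are therefore bounded by a constant times $[1+\log(1+P^2)]/(1+P^2)$, which is integrable.

For the modulus we find
\be
\kappa=\frac\pi2-\lambda\int_0^\infty\frac{P\,{\rm arcsinh}\,P}{(1+P^2)^2}\,dP+o(\lambda)=\frac\pi2-\frac\lambda2+o(\lambda).
\ee
In $\mathcal J/(c\,\Om_0)$ the zeroth order term equals $1$. At first order the explicit $\lambda$ contributes $-\frac12$. The corrections to $\xi$ and $Y$ in \eqref{expansion} contribute $-\mathcal K$ and $-2\mathcal K$ respectively, where
\be
\mathcal K=\int_0^\infty\frac{P^2\,{\rm arcsinh}\,P}{(1+P^2)^{5/2}}\,dP=\int_0^1t^2\,{\rm artanh}\,t\,dt=\frac13\left(\frac12+\log2\right).
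\ee
Thus $\mathcal J=c\,\Om_0-c\,\Om_*[1+\log2+o(1)]$. Since $U(\Om_0)=c\,\Om_0+c\,\Om_*\log\lambda$, we obtain $M/\Me=1+\log2\lambda+o(1)$. Eliminating $\lambda$ in favour of $\kappa$ gives \eqref{large}.

\end{document}
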